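\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\def\reals{\mathbb{R}}
\def\minimize{\mathop{\rm minimize}\limits}
\def\st{\mathop{\rm subject\ to}}
\def\ovr{\mathop{\rm over}}
\def\dom{\mathop{\rm dom}}
\def\cl{\mathop{\rm cl}}
\def\co{\mathop{\rm co}}
\def\dist{\mathop{\rm dist}}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs of duality and existence\\ in nonlinear optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This article gives a short proof of the duality theorem of Pennanen and Perkki\"o for transport problems with convex costs on the plan and on its marginals. The proof applies Banach's linear open mapping theorem to one operator on an $\ell^1$-space and then separates two convex sets. We also give short proofs of their existence theorem for the relaxed primal problem and of the resulting theorem on problems with fixed marginals. All three results are obtained in their original generality.
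\end{abstract}

\section{Introduction}

Fix Polish spaces $S_0,\ldots,S_T$ with product $S$, and write $\lambda_t$ for the $t$-th marginal of an $\reals^d$-valued measure $\lambda$ on $S$. Pennanen and Perkki\"o \cite{pp} study the problem
\begin{equation}\label{d}\tag{D}
\minimize\quad \sum_{t=0}^TG_t^*(\lambda_t)+H^*(\lambda)\quad\ovr\ \lambda,
\end{equation}
whose terms are conjugates of convex functions on spaces of continuous functions. The Monge--Kantorovich, Schr\"odinger and martingale transport problems all have this form.

Their main theorem on \eqref{d} is \cite[Theorem~2]{pp}. It gives dual attainment, absence of a duality gap and optimality conditions under a constraint qualification of the type introduced by Attouch and Brezis \cite{ab}. A second result, \cite[Theorem~15]{pp}, produces measurable primal solutions. The two are combined in \cite[Theorem~19]{pp} into a complete duality theorem for fixed marginals. These are Theorems~\ref{thm:dual}, \ref{thm:exist} and \ref{thm:mt} below. Our proofs use no result of \cite{pp}.

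The difficulty in the main theorem is to bound the optimum value function near the origin. In \cite{pp}, this step is quoted from a general duality theorem \cite[Theorem~2.7.1(vii)]{zal}. The shortest complete proofs known to us pass through the Robinson--Ursescu theorem \cite{rob,urs} or the interiority theorem for sets closed under convex series \cite{jam}; see \cite{bz,zal}. Both are established by reworking Banach's category and iteration arguments for convex sets. We show that no convex version of the open mapping theorem is needed, since the linear one gives the bound in a few lines. The closest earlier argument we know is that of de Jeu and Messerschmidt \cite{jm} for cones; see Remark~\ref{rem:dual}.

The textbook proofs are already fairly short, so the gain in the main theorem lies more in the tools required than in length. In the other two theorems, the length drops as well. The existence proof in \cite{pp} uses recursive projections, two applications of Koml\'os' theorem and an induction on $T$. Ours takes convex combinations once and then writes down the potentials explicitly. The theorem on fixed marginals is obtained without the Yosida--Hewitt decomposition, Michael's selection theorem or the conjugacy theory of integral functionals on $L^\infty$. The individual devices are classical, and their sources are given after each proof.

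\section{Conjugate duality}\label{sec:cd}

This section proves the main theorem. Let $\psi_t:S_t\to[1,\infty)$ be continuous and put $\psi(s):=\sum_t\psi_t(s_t)$. We write $C_t$ for the Banach space of continuous $x_t:S_t\to\reals^d$ with $\|x_t\|:=\sup|x_t|/\psi_t<\infty$, and $C$ for the analogous space on $S$ with weight $\psi$. The $\reals^d$-valued Borel measures that integrate $\psi$ form a subspace $M$ of the dual $C^*$. The formula
\[
(Ax)(s):=\sum_{t=0}^Tx_t(s_t)
\]
defines a bounded operator from $X:=\prod_tC_t$ to $C$. The {\em marginals} $\lambda_t\in C_t^*$ of a $\lambda\in C^*$ are determined by $\langle Ax,\lambda\rangle=\sum_t\langle x_t,\lambda_t\rangle$.

Given proper convex functions $G_t$ on $C_t$ and $H$ on $C$, let
\[
F(x,u):=\sum_{t=0}^TG_t(x_t)+H(u-Ax),\qquad\varphi(u):=\inf_{x\in X}F(x,u).
\]
The function $\varphi$ is convex, and $\varphi(0)$ is the value of the primal problem
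\begin{equation}\label{p}\tag{P}
\minimize\quad\sum_{t=0}^TG_t(x_t)+H(-Ax)\quad\ovr\ x\in X.
\end{equation}
Substituting $w=u-Ax$ in $\varphi^*(\lambda)=\sup_{x,u}\{\langle u,\lambda\rangle-F(x,u)\}$ shows that $\varphi^*$ is the objective of
\begin{equation}\label{dr}\tag{DR}
\minimize\quad\sum_{t=0}^TG_t^*(\lambda_t)+H^*(\lambda)\quad\ovr\ \lambda\in C^*.
\end{equation}

We use two facts from linear functional analysis. The open mapping theorem says that a bounded linear surjection between Banach spaces maps the unit ball onto a neighborhood of the origin. The separation theorem says that two disjoint nonempty convex sets, one of them open, are separated by a closed hyperplane.

\begin{theorem}\label{thm:dual}
Assume that $G_t$ and $H$ are proper, convex and lower semicontinuous (lsc), and that
\[
L:=\bigcup_{\alpha>0}\alpha\dom\varphi
\]
is a closed linear subspace of $C$. Then $\inf\eqref{p}=-\min\eqref{dr}$, the minimum being attained. A point $x\in X$ is optimal in \eqref{p} if and only if some $\lambda\in C^*$ satisfies
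\begin{equation}\label{kkt}
\lambda_t\in\partial G_t(x_t),\quad t=0,\ldots,T,\qquad\lambda\in\partial H(-Ax).
\end{equation}
Every such $\lambda$ is optimal in \eqref{dr}.
\end{theorem}

\begin{proof}
We first bound $\varphi$ from above near the origin of $L$. Since $0\in L$, the lsc convex function $p(x,u):=\max\{F(x,u),\|x\|,\|u\|\}$ is finite at some point $(\bar x,0)$. Fix $r>p(\bar x,0)$ and let $K\subset L$ be the projection of $\{p\le r\}$ to $C$. The set $\{p\le r\}$ is closed, bounded and convex in a Banach space, so it contains all countable convex combinations of its points. Hence so does $K$.

If $u\in L$, then $p(x,\alpha u)<\infty$ for some $x$ and some $\alpha>0$. By convexity, $p\le r$ on an initial piece of the segment from $(\bar x,0)$ to $(x,\alpha u)$, so $\epsilon u\in K$ for all small $\epsilon>0$. The same applies to $-u$. Thus every element of $L$ is a multiple of an element of the bounded set $B:=K\cap(-K)$, and the bounded linear operator
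\[
Q:\ell^1(B)\to L,\qquad Qa:=\sum_{b\in B}a_b\,b
\]
is onto. Here $\ell^1(B)$ is the Banach space of absolutely summable real families indexed by $B$. If $\|a\|\le1$, then
\[
Qa=\sum_{b\in B}|a_b|\,(\mathop{\rm sign}a_b)b+(1-\|a\|)\,0
\]
is a countable convex combination of points of $K$, so $Qa\in K$. By the open mapping theorem, $K$ contains a ball of $L$ around the origin. That is, for some $\delta>0$,
\begin{equation}\label{bound}
\varphi(u)\le r\quad\text{for all $u\in L$ with $\|u\|\le\delta$}.
\end{equation}

If $\varphi(0)=-\infty$, then $\varphi^*\equiv+\infty$, neither \eqref{p} nor \eqref{kkt} has a solution, and the claims are trivial. Assume then that $\varphi(0)$ is finite. For a nonzero $u\in L$, the origin lies between $u$ and $-\delta u/\|u\|$, so convexity and \eqref{bound} give
\[
\varphi(u)\ge\varphi(0)-\kappa\|u\|,\qquad\text{where }\kappa:=(r-\varphi(0))/\delta.
\]
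This holds on all of $C$, since $\varphi=+\infty$ outside $L$. Separate the epigraph of $\varphi$ from the open convex set $\{(u,\beta)\mid\beta<\varphi(0)-\kappa\|u\|\}$. The latter projects onto $C$, so the hyperplane is the graph of a continuous affine function. This function lies between $\varphi(0)-\kappa\|\cdot\|$ and $\varphi$, so it has the form $\varphi(0)+\langle\cdot,\bar\lambda\rangle$ with $\varphi^*(\bar\lambda)=-\varphi(0)$. Since $\varphi^*\ge-\varphi(0)$ everywhere, the first claim follows.

Finally, for any $x\in X$ and $\lambda\in C^*$, the sum $F(x,0)+\varphi^*(\lambda)$ equals
\[
\sum_{t=0}^T\big[G_t(x_t)+G_t^*(\lambda_t)-\langle x_t,\lambda_t\rangle\big]+\big[H(-Ax)+H^*(\lambda)+\langle Ax,\lambda\rangle\big].
\]
Each bracket is nonnegative and vanishes exactly when the corresponding inclusion in \eqref{kkt} holds. By the first claim, the sum vanishes exactly when both $x$ and $\lambda$ are optimal, and an optimal $\lambda$ exists.
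\end{proof}

\begin{remark}\label{rem:dual}
Truncated level sets and convex series are standard in this context; see \cite{jam,zal}. For maps defined on cones, \cite[Proposition~3.1]{jm} also passes to a set of the form $K\cap(-K)$ and appeals to the linear theory, building on ideas of Klee and And\^o. Most of that proof is spent on showing that the gauge of this set is a complete norm. The operator $Q$, which is familiar from the theory of Banach discs, removes this step because $\ell^1(B)$ is complete to begin with. Baire's theorem is still present in our proof, but only through the linear open mapping theorem.
\end{remark}

\section{Existence of relaxed primal solutions}\label{sec:exist}

We next allow the $x_t$ to be merely measurable. Let $\mu$ be a probability measure on $S$ with marginals $\mu_t$, and let $\mathcal L^0_t$ be the space of Borel functions from $S_t$ to $\reals^d$. We keep the notation $Ax$ for $x\in\prod_t\mathcal L^0_t$.

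A {\em full rectangle} is a product $\prod_tE_t$ of Borel sets with $\mu_t(E_t)=1$. Countable intersections of full rectangles are full rectangles. The complement of a full rectangle is the union of the sets $\{s\mid s_t\notin E_t\}$, so it is null for every nonnegative measure with marginals $\mu_t$.

Let $f$ be a convex normal integrand on $\reals^{(1+T)d}\times S$; see \cite[Chapter~14]{rw}. We only use that $f(\cdot,s)$ is convex and lsc, and that $f(x):=f(x(\cdot),\cdot)$ is measurable when $x$ is. The relaxed problem is
\begin{equation}\label{pf}\tag{$\bar P$}
\minimize\quad\int_Sf(x)\,d\mu\quad\ovr\ x\in\Phi,
\end{equation}
where $\Phi$ is the convex set of those $x\in\prod_t\mathcal L^0_t$ that satisfy $x(s)\in\cl\dom f(\cdot,s)$ on some full rectangle.

Part (a) of the following is \cite[Theorem~15]{pp}, where the necessary condition $\Phi\ne\emptyset$ is left implicit. We write $f^\infty(\cdot,s)$ for the recession function of $f(\cdot,s)$ and $|\cdot|$ for the $\ell^1$-norm on $\reals^d$.

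\begin{theorem}\label{thm:exist}
Let $\prod_t\mu_t\ll\mu$, $\Phi\ne\emptyset$ and $m\in L^1(\mu)$. The minimum in \eqref{pf} is attained under either of the following conditions.
\begin{enumerate}
\item[(a)] $f(\cdot,s)\ge m(s)$ for $\mu$-a.e.\ $s$, and for every $s$, $f(\cdot,s)$ is proper with
\[
\{x\mid f^\infty(x,s)\le0\}=\{x\mid\textstyle\sum_tx_t=0\}.
\]
\item[(b)] $f(x,s)=k(\sum_tx_t,s)$ for all $x$ and $s$, and for $\mu$-a.e.\ $s$ there is an $\epsilon(s)>0$ such that
\[
k(y,s)\ge m(s)+\epsilon(s)|y|\quad\forall y\in\reals^d.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (a) implies (b) with $m-1$ in place of $m$. Indeed, a proper lsc convex function $g$ on $\reals^n$ is constant along any subspace on which $g^\infty\le0$, and its level sets are bounded if $\{g^\infty\le0\}=\{0\}$; see \cite[Corollary~8.6.1, Theorems~8.4 and 8.7]{roc}. Thus $f(x,s)=k(\sum_tx_t,s)$, where $k(y,s):=f((y,0,\ldots,0),s)$ has bounded level sets in $y$. By convexity, $k(y,s)\ge\alpha|y|-\beta$ for some $\alpha>0$ and $\beta$ depending on $s$. It remains to average this bound with $k\ge m$, giving it a small enough weight.

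Assume (b). If the infimum is $+\infty$, any element of $\Phi$ is optimal. Otherwise, take a minimizing sequence $(x^\nu)$ with finite objective values and put $y^\nu:=Ax^\nu$. By Lemma~\ref{lem:cc} below, suitable convex combinations of the tails of
\[
z^\nu:=\big(k(y^\nu)-m,\ (y^\nu)^+,\ (y^\nu)^-\big)
\]
converge $\mu$-a.e.\ in $[0,\infty]^{1+2d}$. The first coordinate of the limit is finite a.e.\ by Fatou's lemma. By (b), each of the other coordinates of $z^\nu(s)$ is at most $1/\epsilon(s)$ times the first, and convex combinations preserve this inequality. The whole limit is therefore finite a.e. The same convex combinations of $(x^\nu)$ form a minimizing sequence, so we may assume that the Borel set
\[
E:=\{s\mid y^\nu(s)\text{ converges in }\reals^d\}
\]
has full measure under $\mu$, and hence under $\prod_t\mu_t$.

For $a\in S$, let $(s_t,a_{-t})$ be the point obtained by replacing $a_t$ with $s_t$. By Fubini's theorem, there is an $a\in E$ such that each of the sections $E_t:=\{s_t\mid(s_t,a_{-t})\in E\}$ has $\mu_t(E_t)=1$. Define
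\[
x_t(s_t):=\lim_{\nu\to\infty}\Big[y^\nu(s_t,a_{-t})-\frac{T}{T+1}\,y^\nu(a)\Big]\quad\text{for }s_t\in E_t,
\]
and $x_t:=0$ elsewhere. Since $y^\nu=Ax^\nu$, we have
\[
\sum_{t=0}^Ty^\nu(s_t,a_{-t})=y^\nu(s)+Ty^\nu(a),
\]
so $y^\nu\to Ax$ on the full rectangle $\prod_tE_t$. On a smaller full rectangle, all the $y^\nu(s)$ lie in $\cl\dom k(\cdot,s)$, and so does their limit. This means that $x\in\Phi$. By lower semicontinuity and Fatou's lemma, $\int k(Ax)\,d\mu\le\liminf\int k(y^\nu)\,d\mu$, so $x$ is optimal.
\end{proof}

\begin{remark}
Convex combinations are used to construct transport potentials in \cite{bs} and, for divergence regularization with bounded costs, in \cite[Lemma~2.3]{bez}. Limits of sums of functions of separate variables are studied in \cite{fg,rt}. The formula for $x_t$ above freezes all coordinates at once, whereas \cite[Lemma~18]{pp} freezes them one at a time. Since only the sums $y^\nu$ need to converge, the $x^\nu$ never have to be normalized by projections.
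\end{remark}

The lemma needed above is due to Delbaen and Schachermayer \cite[Lemma~A1.1]{ds}. We include the standard proof.

\begin{lemma}\label{lem:cc}
For any sequence of measurable functions $z^\nu:S\to[0,\infty)^n$, there exist $\hat z^\nu\in Z_\nu:=\co\{z^\nu,z^{\nu+1},\ldots\}$ that converge $\mu$-a.e.\ in $[0,\infty]^n$.
\end{lemma}

\begin{proof}
Let $J(z):=\sum_i\int e^{-2z_i}d\mu$. The numbers $\gamma_\nu:=\inf_{Z_\nu}J$ increase to some $\gamma\le n$. Choose $\hat z^\nu\in Z_\nu$ with $J(\hat z^\nu)\le\gamma+1/\nu$. For $\nu'\ge\nu$,
\[
\sum_i\int\big(e^{-\hat z_i^\nu}-e^{-\hat z_i^{\nu'}}\big)^2d\mu=J(\hat z^\nu)+J(\hat z^{\nu'})-2J\Big(\frac{\hat z^\nu+\hat z^{\nu'}}2\Big)\le2\Big(\gamma-\gamma_\nu+\frac1\nu\Big).
\]
Thus each $e^{-\hat z_i^\nu}$ converges in $L^2(\mu)$, and a subsequence of $(\hat z^\nu)$ has the required properties.
\end{proof}

\section{Application to problems with fixed marginals}\label{sec:mt}

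This section combines the two theorems. Let $d=1$, $\mu\in M$ and $G_t(x_t)=\int x_t\,d\mu_t$, so that $G_t^*$ is the indicator of $\{\mu_t\}$. Let $h$ be a convex normal integrand with $h(\cdot,s)$ nondecreasing, and put $D(s):=\cl\dom h(\cdot,s)$. We write $C(D)$ for the set of $u\in C$ with $u(s)\in D(s)$ for all $s$, and define
\[
H(u):=\int_Sh(u)\,d\mu\quad\text{for }u\in C(D),\qquad H(u):=+\infty\quad\text{otherwise}.
\]
The transport problem and the relaxed primal problem now read
\begin{equation}\label{mt}
\minimize\quad H^*(\lambda)\quad\ovr\ \lambda\in M\quad\st\quad\lambda_t=\mu_t,\ t=0,\ldots,T,
\end{equation}
and
\begin{equation}\label{mtpr}
\minimize\quad I(x):=\int_S[Ax+h(-Ax)]\,d\mu\quad\ovr\ x\in\Phi,
\end{equation}
where $x\in\Phi$ means that $-Ax\in D$ on a full rectangle. A point is {\em feasible} if it satisfies the constraints and has a finite objective value.

\begin{assumption}\label{ass}
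The mapping $D$ is inner semicontinuous, $\cl\dom H=C(D)\ne\emptyset$, and $h^*(v,\cdot)\in L^1(\mu)$ for all $v$ close to $1$.
\end{assumption}

In \cite{pp}, $H$ is also required to have a point of continuity, which we will not use. We have $D(s)=\{u\in\reals\mid u\le c(s)\}$ for a function $c:S\to(-\infty,\infty]$, and inner semicontinuity of $D$ means that $c$ is lsc. Fenchel's inequality with $v=1\pm\epsilon$ gives an $\epsilon>0$ and an $m\in L^1(\mu)$ such that, for $\mu$-a.e.\ $s$,
\begin{equation}\label{growth}
y+h(-y,s)\ge m(s)+\epsilon|y|\quad\forall y\in\reals.
\end{equation}
It follows that $H$ is proper and, by Fatou's lemma, lsc. Since $H$ is nondecreasing, every $\lambda\in\dom H^*$ is nonnegative.

We need two lemmas, both proved in the appendix. The Lebesgue decomposition of a measure $\lambda$ with respect to $\mu$ is written $\lambda^a+\lambda^s$.

\begin{lemma}\label{lem:conj}
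Under Assumption~\ref{ass}, every nonnegative $\lambda\in M$ satisfies
\[
H^*(\lambda)=\int_Sh^*(d\lambda^a/d\mu)\,d\mu+\int_Sc\,d\lambda^s,
\]
and both integrands have integrable negative parts.
\end{lemma}

\begin{lemma}\label{lem:meas}
A nonnegative $\lambda\in C^*$ with marginals $\mu_t$ belongs to $M$.
\end{lemma}

The following is \cite[Theorem~19]{pp}. As usual, $N_D$ denotes the normal cone of $D$.

\begin{theorem}\label{thm:mt}
Let Assumption~\ref{ass} hold. Suppose that $\mu=\prod_t\mu_t$, or that $T=1$ and $\prod_t\mu_t\ll\mu$. Then \eqref{mt} and \eqref{mtpr} both have solutions and their optimum values sum to zero. A feasible pair $(x,\lambda)$ is optimal if and only if
\begin{align*}
d\lambda^a/d\mu&\in\partial h(-Ax)\quad\mu\text{-a.e.},\\
d\lambda^s/d|\lambda^s|&\in N_D(-Ax)\quad|\lambda^s|\text{-a.e.}
\end{align*}
When $\mu=\prod_t\mu_t$, every feasible $x$ has $x_t\in L^1(\mu_t)$ for all $t$.
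\end{theorem}

\begin{proof}
Fix $\bar u\in\dom H$. Any $u\in C$ satisfies $u-n\psi\le\bar u$ for large $n$, and $n\psi$ is in the range of $A$, so $\dom\varphi=C$. By \eqref{growth}, $\varphi(0)$ is finite. Theorem~\ref{thm:dual} and Lemma~\ref{lem:meas} thus give a solution $\bar\lambda$ of \eqref{mt} with $H^*(\bar\lambda)=-\varphi(0)$. Feasible points of \eqref{p} are feasible in \eqref{mtpr} with the same value. By \eqref{growth}, Theorem~\ref{thm:exist}(b) then gives a solution $\bar x$ of \eqref{mtpr}, and
\begin{equation}\label{le}
I(\bar x)+H^*(\bar\lambda)\le0.
\end{equation}

Now let $x$ and $\lambda$ be feasible, and put $y:=Ax$ and $\rho:=d\lambda^a/d\mu$. By \eqref{growth}, $y$ and $h(-y)$ are $\mu$-integrable. Fenchel's inequality and the fact that $\lambda$ is carried by every full rectangle give
\begin{equation}\label{fen}
-y\rho\le h(-y)+h^*(\rho)\quad\mu\text{-a.e.},\qquad-y\le c\quad\lambda^s\text{-a.e.}
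\end{equation}
By Lemma~\ref{lem:conj}, the right sides are integrable, so $y^-\in L^1(\lambda)$.

We claim that $\int y\,d\lambda=\int y\,d\mu$. If $\mu=\prod_t\mu_t$, then $y(\cdot,a_{-t})\in L^1(\mu_t)$ for some $a$, by Fubini's theorem. This function differs from $x_t$ by a constant, so $x_t\in L^1(\mu_t)$, and both integrals equal $\sum_t\int x_t\,d\mu_t$. If $T=1$, let $y^n$ be the sum of the truncations of $x_0$ and $x_1$ to $[-n,n]$, so that $\int y^nd\lambda=\int y^nd\mu$. Pointwise, $y^n$ is the signed length of the part of the interval from $-x_1$ to $x_0$ that lies in $[-n,n]$. Hence $(y^n)^\pm$ increases to $y^\pm$, and the claim follows by monotone convergence.

The claim and Lemma~\ref{lem:conj} yield
\[
I(x)+H^*(\lambda)=\int_S[h(-y)+h^*(\rho)+y\rho]\,d\mu+\int_S(c+y)\,d\lambda^s.
\]
Both integrands are nonnegative by \eqref{fen}. Thus equality holds in \eqref{le}, and a feasible pair is optimal exactly when both integrands vanish almost everywhere. The first vanishes where $\rho\in\partial h(-y)$, and the second where $1\in N_D(-y)$. Since $\lambda^s\ge0$, these are the stated conditions.
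\end{proof}

The truncation for $T=1$ goes back to F\"ollmer and Gantert \cite{fg} and is also used in \cite[Lemma~14]{pp}. Applications of Theorem~\ref{thm:mt} to the Monge--Kantorovich, capacity constrained and Schr\"odinger problems are given in \cite[Section~7]{pp}.

\section{Appendix}

This appendix proves the two lemmas of Section~\ref{sec:mt}. Lemma~\ref{lem:conj} is the scalar monotone case of the formula in \cite[Theorem~9]{pp}, whose general case is neither needed nor reproved here. Its proof uses the partition of unity method of Bouchitt\'e and Valadier \cite{bv}. Lemma~\ref{lem:meas} rests on the same tightness idea as \cite[Lemma~1]{pp}, which is credited there to L\'eonard.

\begin{proof}[Proof of Lemma~\ref{lem:conj}]
Let $\rho:=d\lambda^a/d\mu$. For $u\in\dom H$, the function $h(u)$ is $\mu$-integrable by \eqref{growth}, and we have $u\rho-h(u)\le h^*(\rho)$ and $u\le c$. This gives the inequality ``$\le$'' and the claim on negative parts.

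The function $c/\psi$ is lsc and bounded below, so it is the increasing limit of bounded continuous functions $b_n$. Since $\psi b_n\in C(D)=\cl\dom H$, some element of $\dom H$ lies above $\psi(b_n-1/n)$. As $H$ is nondecreasing, the functions
\[
\min\{q,\psi(b_n-1/n)\},\qquad q\in\mathbb Q,\ n\ge1,
\]
belong to $\dom H$. Enumerate them as $u_1,u_2,\ldots$. Their values at $s$ include all rationals below $c(s)$. For $\mu$-a.e.\ $s$, the nondecreasing function $h(\cdot,s)$ is finite and continuous below $c(s)$. Therefore
\begin{equation}\label{sup}
\sup_iu_i=c,\qquad\sup_i\,[u_i\rho-h(u_i)]=h^*(\rho)\quad\mu\text{-a.e.}
\end{equation}

Let $\eta:=\mu+\lambda^s$ and let $E$ be a $\mu$-null Borel set carrying $\lambda^s$. Define $w_i\in L^1(\eta)$ by $w_i:=u_i$ on $E$ and $w_i:=u_i\rho-h(u_i)$ off $E$. If $\alpha$ is a continuous map from $S$ to the unit simplex of $\reals^n$, then $u:=\sum_{i\le n}\alpha_iu_i$ belongs to $C(D)$, and convexity of $h$ gives
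\[
H^*(\lambda)\ge\langle u,\lambda\rangle-H(u)\ge\int_S\sum_{i\le n}\alpha_iw_i\,d\eta.
\]
Every Borel map to the simplex is an $\eta$-a.e.\ limit of continuous ones: approximate it in $L^1(\eta)$ by continuous maps, project them to the simplex and pass to a subsequence. By dominated convergence, the last integral is thus at most $H^*(\lambda)$ for Borel $\alpha$ as well. Letting $\alpha(s)$ select the first index that maximizes $w_i(s)$, we get $H^*(\lambda)\ge\int\max_{i\le n}w_i\,d\eta$. Monotone convergence and \eqref{sup} finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:meas}]
The space $C$ is a vector lattice that contains the constants and generates the Borel $\sigma$-algebra. By the Daniell--Stone theorem \cite[Theorem~7.8.1]{bog}, a nonnegative linear functional $\lambda$ on such a lattice is the integral with respect to a measure, provided that $\langle u_n,\lambda\rangle\to0$ whenever $u_n$ decreases pointwise to zero. To verify this, we may assume that $u_1\le\psi$.

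Given $\epsilon>0$, choose $R>0$ and then nonempty compact sets $K_t\subset S_t$ such that
\[
\sum_t\int(\psi_t-R)^+d\mu_t\le\epsilon,\qquad(T+1)R\sum_t\mu_t(S_t\setminus K_t)\le\epsilon.
\]
By Dini's theorem, $u_n<\epsilon$ on $\prod_tK_t$ for some $n$. By compactness, there is a $\delta>0$ such that $u_n(s)<\epsilon$ whenever $\dist(s_t,K_t)<\delta$ for all $t$. Using $u_n\le\psi$ at the remaining points, we get
\[
u_n(s)\le\epsilon+\sum_{t=0}^T\Big[(\psi_t(s_t)-R)^++(T+1)R\min\{1,\dist(s_t,K_t)/\delta\}\Big]\quad\forall s\in S.
\]
The $t$-th bracket belongs to $C_t$ and $\lambda_t=\mu_t$, so $\langle u_n,\lambda\rangle\le3\epsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} H.~Attouch and H.~Brezis. Duality for the sum of convex functions in general Banach spaces. In {\em Aspects of Mathematics and its Applications}, pages 125--133. North-Holland, 1986.

\bibitem{bez} E.~Bayraktar, S.~Eckstein, and X.~Zhang. Stability and sample complexity of divergence regularized optimal transport. arXiv:2212.00367.

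\bibitem{bs} M.~Beiglb\"ock and W.~Schachermayer. Duality for Borel measurable cost functions. arXiv:0807.1468.

\bibitem{bog} V.~I. Bogachev. {\em Measure Theory}. Springer, 2007.

\bibitem{bz} J.~M. Borwein and Q.~J. Zhu. {\em Techniques of Variational Analysis}. Springer, 2005.

\bibitem{bv} G.~Bouchitt\'e and M.~Valadier. Integral representation of convex functionals on a space of measures. {\em J. Funct. Anal.}, 80:398--420, 1988.

\bibitem{jm} M.~de Jeu and M.~Messerschmidt. A strong open mapping theorem for surjections from cones onto Banach spaces. {\em Adv. Math.}, 259:43--66, 2014.

\bibitem{ds} F.~Delbaen and W.~Schachermayer. A general version of the fundamental theorem of asset pricing. {\em Math. Ann.}, 300:463--520, 1994.

\bibitem{fg} H.~F\"ollmer and N.~Gantert. Entropy minimization and Schr\"odinger processes in infinite dimensions. {\em Ann. Probab.}, 25:901--926, 1997.

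\bibitem{jam} G.~J.~O. Jameson. Convex series. {\em Proc. Cambridge Philos. Soc.}, 72:37--47, 1972.

\bibitem{pp} T.~Pennanen and A.-P. Perkki\"o. Convex duality in nonlinear optimal transport. arXiv:1710.10981, 2017.

\bibitem{rob} S.~M. Robinson. Regularity and stability for convex multivalued functions. {\em Math. Oper. Res.}, 1:130--143, 1976.

\bibitem{roc} R.~T. Rockafellar. {\em Convex Analysis}. Princeton University Press, 1970.

\bibitem{rw} R.~T. Rockafellar and R.~J.-B. Wets. {\em Variational Analysis}. Springer, 1998.

\bibitem{rt} L.~R\"uschendorf and W.~Thomsen. Closedness of sum spaces and the generalized Schr\"odinger problem. {\em Theory Probab. Appl.}, 42:483--494, 1998.

\bibitem{urs} C.~Ursescu. Multifunctions with convex closed graph. {\em Czechoslovak Math. J.}, 25:438--441, 1975.

\bibitem{zal} C.~Z\u alinescu. {\em Convex Analysis in General Vector Spaces}. World Scientific, 2002.

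\end{thebibliography}

\end{document}
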